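\documentclass{amsart}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\p}{\mathfrak p}
\newcommand{\SPEC}{\mathbf{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Inj}{\operatorname{Inj}}

\begin{document}
\title{Critical modules on an irreducible noncommutative space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pappacena's theorem that a topologically irreducible noncommutative space is the saturation of one critical module. The proof rests on a descending chain of kernels, and it shows that every critical module of top dimension has this property. We also find the exact hypothesis needed when the dimension is a limit ordinal, and we use the same chain to embed Rosenberg's spectrum in the injective spectrum.
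\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
An irreducible variety has one point of top dimension, and every other point lies in its closure. In noncommutative algebraic geometry the variety is replaced by a locally noetherian Grothendieck category $X$. Following Gabriel \cite{Gab}, its points are replaced by the set $\Inj(X)$ of indecomposable injectives. Pappacena develops this point of view in \cite{Pap}, and we are concerned with what we regard as the central structure theorem of that paper, \cite[Theorem 5.3]{Pap}. It says that if $\Inj(X)$ is irreducible and $\dim X=\alpha$, then $X=\Mod_{\sigma[M]}X$ for some $\alpha$-critical module $M$. In other words, every module is filtered by subquotients of direct sums of copies of $M$.

The original proof needs critical composition series, and also the largest critical submodule of each indecomposable injective, which is constructed by means of a quotient category and its section functor. It forms the direct sum of all these submodules and applies irreducibility twice to discard all summands but one. We work in the opposite direction. We fix any $\alpha$-critical $M$ and show, by repeatedly taking kernels of maps to its injective hull $E(M)$, that every nonzero module has a nonzero submodule which either embeds in $M$ or has no nonzero map to $E(M)$. This covers $\Inj(X)$ by two closed sets, the second of which misses $E(M)$, so the first is the whole space. No composition series, largest critical submodules or quotient categories occur.

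We know of no other proof in this generality. The closest later work is Kanda's, which assumes a noetherian generator. He uses localization at atoms to show that minimal atoms are represented by compressible objects \cite[section 3]{Kanda min}, and he observes that topological irreducibility amounts to having a single minimal atom \cite[section 1]{Kanda int}. Several of our ingredients are borrowed. The category of modules with no nonzero map to $E(M)$ appears in \cite[Lemma 4.18]{Pap}, a lemma credited there to S. P. Smith, and a similar cover by two closed sets is used in \cite[Proposition 5.8]{Pap} once the theorem is known. The kernel argument is a variant of the classical proofs that critical submodules exist and that nonzero maps between $\alpha$-critical modules are monic \cite{GR}; see \cite[section 3]{Gul} for related uses of critical modules. The passage from supports to filtrations is a case of the classification of localizing subcategories \cite{Herzog, Krause} and of \cite[Lemma 4.9]{Pap}, but we prove it directly.

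Section 2 fixes the terminology, and the whole proof is Lemma \ref{kernel lemma} and Theorem \ref{main} in section 3. Section 4 is a supplement, in which the same lemma is applied to the comparison with Rosenberg's spectrum \cite[Theorem 9.4]{Pap}.

One qualification is necessary. If $\alpha$ is a limit ordinal, there may be no $\alpha$-critical module at all, and Example \ref{affine example} shows that \cite[Theorem 5.3]{Pap} can then fail as printed. We prove that its conclusion holds exactly when some noetherian module has dimension $\alpha$. This is automatic unless $\alpha$ is a limit ordinal. Thus the theorem is established in every case in which it is true.

\section{Noncommutative spaces and their spectra}

\subsection{Subspaces and supports}
Our terminology is that of \cite{Pap}. Throughout, $X$ is a \emph{noncommutative space}, by which we mean a locally noetherian Grothendieck category, and its objects are called \emph{modules}. We take the following standard facts for granted. Every module is the directed union of its noetherian submodules. Every nonzero module has a \emph{uniform} submodule, that is, a nonzero one in which any two nonzero submodules meet. Every module $M$ is essential in an injective module $E(M)$, which is indecomposable if $M$ is uniform.

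\begin{defn}
A full subcategory $Z$ of $X$ is \emph{weakly closed} if it is closed under subquotients and direct sums. Its \emph{saturation} $\Mod_ZX$ consists of the modules having an exhaustive ascending filtration with factors in $Z$. We write $\sigma[M]$ for the smallest weakly closed subcategory containing $M$; its objects are the subquotients of direct sums of copies of $M$.
\end{defn}

The filtrations are allowed to be infinite. Otherwise saturations would not be localizing, as they are taken to be in \cite{Pap}, and the theorem would already fail for abelian $p$-groups.

\begin{defn}
Let $\Inj(X)$ be the set of isomorphism classes of indecomposable injectives. For $Z$ weakly closed, let $V(Z)$ be the set of those having a nonzero submodule in $Z$. The intersections of sets $V(Z)$ are the closed sets of the \emph{weak Zariski topology}. We call $X$ \emph{topologically irreducible} if $\Inj(X)$ is nonempty and is not a union of two proper closed sets.
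\end{defn}

\subsection{Dimension functions}
We fix a dimension function on $X$, in the following sense.

\begin{defn}[{\cite[Definition 3.1]{Pap}}]\label{dim def}
A \emph{dimension function} assigns to each module an ordinal or $-1$, subject to these conditions.
\begin{enumerate}
\item[(a)] The value $-1$ is taken exactly on the zero module.
\item[(b)] If $L\leq N$, then $\dim N=\max\{\dim L,\dim N/L\}$.
\item[(c)] $\dim N$ is the supremum of $\dim L$ over the noetherian $L\leq N$.
\item[(d)] If $L_0\geq L_1\geq\cdots$ and $L_0$ is nonzero and noetherian, then $\dim L_i/L_{i+1}<\dim L_0$ for almost all $i$.
\end{enumerate}
We let $\dim X$ be the supremum of all its values. A nonzero module $M$ is \emph{$\alpha$-critical} if $\dim M=\alpha$ and $\dim M/L<\alpha$ whenever $0\neq L\leq M$.
\end{defn}

By (b), a nonzero submodule of an $\alpha$-critical module $M$ has dimension $\alpha$ and is again critical. Also $M$ is uniform: if nonzero submodules $L,L'$ had zero intersection, then $L$ would embed in $M/L'$, whose dimension is less than $\alpha$.

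\section{Topological irreducibility}

For a critical module $M$, put
\[T_M=\{L:\Hom(L,E(M))=0\}.\]
This subcategory is weakly closed, because $\Hom(-,E(M))$ is exact and turns direct sums into products. It contains no nonzero submodule of $E(M)$.

\begin{lemma}\label{kernel lemma}
Let $M$ be $\alpha$-critical, and let $N$ be a nonzero module with $\dim N\leq\alpha$. Then some nonzero submodule of $N$ either embeds in $M$ or lies in $T_M$.
\end{lemma}

\begin{proof}
Suppose not. Then each nonzero $L\leq N$ has a nonzero map $f:L\rightarrow E(M)$. The image of $f$ contains a nonzero submodule of $M$, so $\dim L/\ker f\geq\alpha$. Moreover $\ker f\neq 0$, for otherwise the nonzero module $f^{-1}(M)$ would embed in $M$. Starting from a nonzero noetherian $L_0\leq N$ and repeatedly passing to such a kernel, we obtain an infinite chain $L_0>L_1>\cdots$ with $\dim L_i/L_{i+1}\geq\alpha\geq\dim L_0$ for all $i$. This contradicts Definition \ref{dim def}(d).
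\end{proof}

\begin{thm}\label{main}
Let $X$ be topologically irreducible, and let $\dim X=\alpha$.
\begin{enumerate}
\item[(a)] $X=\Mod_{\sigma[M]}X$ for every $\alpha$-critical module $M$.
\item[(b)] An $\alpha$-critical module exists if and only if some noetherian module has dimension $\alpha$. This is always so if $\alpha$ is zero or a successor.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Lemma \ref{kernel lemma}, applied to each indecomposable injective, gives
\[\Inj(X)=V(\sigma[M])\cup V(T_M).\]
The point $E(M)$ is not in $V(T_M)$, so irreducibility forces $V(\sigma[M])=\Inj(X)$. Hence every nonzero module has a nonzero submodule in $\sigma[M]$: take a uniform submodule $U$, and intersect it with a nonzero submodule of $E(U)$ lying in $\sigma[M]$.

Given a module $N$, put $N_0=0$, and let $N_{n+1}/N_n\in\sigma[M]$ be the sum of all submodules of $N/N_n$ that lie in $\sigma[M]$. If $L\leq N$ is noetherian, then $L\cap N_n=L\cap N_{n+1}$ for some $n$. The image of $L$ in $N/N_n$ then meets $N_{n+1}/N_n$ trivially, so it has no nonzero submodule in $\sigma[M]$ and must be zero. Thus $L\leq N_n$, and the filtration is exhaustive.

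(b) If $N$ is noetherian of dimension $\alpha$, choose $K\leq N$ maximal with $\dim N/K=\alpha$. Then $N/K$ is $\alpha$-critical. Conversely, any nonzero noetherian submodule of an $\alpha$-critical module has dimension $\alpha$. Finally, $\alpha$ is the supremum of the dimensions of the noetherian modules by Definition \ref{dim def}(c), and a supremum which is zero or a successor is attained.
\end{proof}

The equality $X=\Mod_{\sigma[M]}X$ for a single critical $M$ does not imply irreducibility \cite[Example 5.4]{Pap}. Since part (a) applies to all $\alpha$-critical modules, it does have a converse.

\begin{cor}
Let $\dim X=\alpha$, and let $M$ be $\alpha$-critical. Then $X$ is topologically irreducible if and only if $X=\Mod_{\sigma[L]}X$ for every nonzero $L\leq M$. In this case the point $E(M)$ is dense in $\Inj(X)$.
\end{cor}

\begin{proof}
The condition is necessary by Theorem \ref{main}(a). Assume that it holds, and let $E(M)\in V(Z)$. Then $Z$ contains $\sigma[L]$ for some nonzero $L\leq M$. Every nonzero module therefore has a nonzero submodule in $Z$, namely the first nonzero term of its filtration, and so $V(Z)=\Inj(X)$. Thus $E(M)$ is dense, and a space with a dense point is irreducible.
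\end{proof}

The condition in Theorem \ref{main}(b) does not follow from irreducibility. The argument in \cite{Pap} uses that a direct sum of modules of dimension less than $\alpha$ again has dimension less than $\alpha$, and this can fail at a limit ordinal. Our counterexample is an ascending union of closed subschemes, as in \cite[Example 2.4(b)]{Pap}. For related examples built from colored quivers, see \cite[section 8]{Kanda spec}.

\begin{example}\label{affine example}
Let $k$ be a field, $R=k[x_1,x_2,\dots]$, and $R_n=R/(x_i:i>n)$. Let $X$ consist of the $R$-modules in which each element is killed by almost all $x_i$. It is closed under subquotients and direct sums of $R$-modules, so it is a Grothendieck category, and the $R_n$ are noetherian generators. Its noetherian objects are the finitely generated modules over the various $R_n$.

Give a noetherian module the dimension of its support, and extend to all modules by Definition \ref{dim def}(c). Conditions (a) and (b) are inherited from the noetherian modules. For (d), let $\p$ range over the finitely many primes in the support of $L_0$ with $\dim R/\p=\dim L_0$. On subquotients $L$ of $L_0$, the integer $\sum_\p\operatorname{length}L_\p$ is additive, and it is positive when $\dim L=\dim L_0$. This proves (d). Since $\dim R_n=n$ and every noetherian module has finite dimension, $\dim X=\omega$ and there is no $\omega$-critical module.

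Nevertheless $X$ is topologically irreducible. Every proper closed set lies in a proper set of the form $V(Z)$, so it is enough to consider a cover $\Inj(X)=V(Z_1)\cup V(Z_2)$. The domains $R_n$ are uniform, and one of the two sets, say $V(Z_1)$, contains $E(R_n)$ for infinitely many $n$. For these $n$, the category $Z_1$ contains a nonzero ideal of $R_n$, and hence a copy of $R_n$. Passing to quotients, it contains all the generators $R_m$. Thus $Z_1=X$ and $V(Z_1)=\Inj(X)$.\qed
\end{example}

\section{Rosenberg's spectrum}

Lemma \ref{kernel lemma} also attaches an indecomposable injective to each point of the spectrum defined by Rosenberg \cite{Ros}. In \cite{Pap} this step goes through simple objects of a quotient category. We first recall the definitions.

\begin{defn}
A nonzero module $P$ is \emph{spectral} if, for each nonzero $L\leq P$, it is a subquotient of a finite direct sum of copies of $L$.
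\end{defn}

A noetherian subquotient of a direct sum is a subquotient of a finite subsum. So $P\neq 0$ is spectral exactly when it is noetherian and $\sigma[L]=\sigma[P]$ for all nonzero $L\leq P$. Rosenberg's $\SPEC(X)$ may accordingly be identified with the set of categories $\sigma[P]$, with $P$ spectral, ordered by inclusion. On $\Inj(X)$ one writes $E\leq E'$ if $E\in V(\sigma[E'])$.

\begin{defn}[{\cite[Definitions 6.2, 8.3]{Pap}}]
Let $\pi[N]$ be the smallest full subcategory containing $N$ and closed under subquotients and products. A nonzero module $P$ is \emph{prime} if $\pi[L]=\pi[P]$ for all nonzero $L\leq P$, and $X$ has \emph{enough prime modules} if every nonzero module has a prime submodule.

Let $M$ be $\alpha$-critical, and let $q$ be the quotient functor for the Serre subcategory of modules of dimension less than $\alpha$. We call $M$ \emph{tiny} if $\Hom(\mathcal L,qM)$ is finite-dimensional over the division ring $\End(qM)$ for every noetherian object $\mathcal L$ of the quotient.
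\end{defn}

The functor $q$ is exact and preserves noetherian objects. For $0\neq N\leq M$ we have $qN\cong qM\neq 0$.

\begin{thm}[{\cite[Theorem 9.4]{Pap}}]
\mbox{}
\begin{enumerate}
\item[(a)] There is an injective, order-preserving map $\Phi:\SPEC(X)\rightarrow\Inj(X)$ sending $\sigma[P]$ to $E(M)$, where $M$ is any critical module with $\sigma[M]=\sigma[P]$.
\item[(b)] If $X$ has exact products and enough prime modules, then $E(M)$ is in the image of $\Phi$ for every tiny critical $M$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $P$ be spectral. A nonzero submodule of $P$ of least dimension contains a critical module $N$, since otherwise it would begin a chain violating Definition \ref{dim def}(d). We have $\sigma[N]=\sigma[P]$. Now let $M$ be any critical module with $\sigma[M]=\sigma[P]$. Then $N$ is a subquotient of a finite direct sum of copies of $M$, so $\dim N\leq\dim M$. No nonzero $L\leq N$ lies in $T_M$, because $M\in\sigma[L]$ and $M\notin T_M$. By Lemma \ref{kernel lemma}, the uniform modules $N$ and $M$ share a nonzero submodule. Hence $E(M)\cong E(N)$, and $\Phi$ is well defined.

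Let $N'$ be a critical submodule of another spectral module $P'$. If $E(N)\cong E(N')$, then $N$ and $N'$ share a nonzero submodule $L$, and $\sigma[P]=\sigma[L]=\sigma[P']$. If $\sigma[P]\subseteq\sigma[P']$, then $N\in\sigma[N']\subseteq\sigma[E(N')]$, and so $E(N)\leq E(N')$.

(b) Here we follow Pappacena's argument, writing out the finiteness step, which goes back to Smith (compare \cite[section 5]{Smith}). Let $0\neq N\leq M$, and let $L$ be a noetherian submodule of a power $N^I$, with coordinate maps $p_i:L\rightarrow N$. Since $M$ is tiny, there is a finite $J\subseteq I$ such that every $qp_i$ is an $\End(qN)$-linear combination of the $qp_j$ with $j\in J$. Let $K$ be the kernel of $L\rightarrow N^J$. For each $i$, the functor $q$ kills the submodule $p_i(K)$ of $N$, so $p_i(K)=0$. Thus $K=0$ and $L\in\sigma[N]$. It follows that $N^I\in\sigma[N]$.

As products are exact, the subquotients of powers of $N$ are closed under products, and so $\pi[N]\subseteq\sigma[N]$. Nonzero submodules of prime modules are prime, so $M$ has a noetherian prime submodule $P$. For $0\neq N\leq P$ we get $P\in\pi[N]\subseteq\sigma[N]$. Therefore $P$ is spectral, and $\Phi(\sigma[P])=E(P)=E(M)$.
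\end{proof}

\end{document}
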